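\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\ls}{\textup{L}}
\newcommand{\ptime}{\textup{P}}
\newcommand{\nc}{\textup{NC}}
\newcommand{\ac}{\textup{AC}}
\newcommand{\logdcfl}{\textup{LogDCFL}}
\newcommand{\logcfl}{\textup{LogCFL}}
\newcommand{\ltl}{\textup{LTL}}
\newcommand{\mtl}{\textup{MTL}}
\newcommand{\tptl}{\textup{TPTL}}
\newcommand{\U}{\mathbin{\textup{U}}}
\newcommand{\Si}{\mathbin{\textup{S}}}
\newcommand{\R}{\mathbin{\textup{R}}}
\newcommand{\X}{\textup{X}}
\newcommand{\Y}{\textup{Y}}
\newcommand{\true}{\textup{true}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hull}{\operatorname{hull}}

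\title{Monotone Planar Circuits with One Input Face Are Formulas,\\
with an Application to Path Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The parallel path-checking algorithms for linear temporal logic ($\ltl$) and metric temporal logic ($\mtl$) rest on one subroutine, the evaluation of monotone planar circuits whose inputs lie on a single face. This problem has been studied since 1980 and was known to be $\ls$-hard and in $\logdcfl$. We prove that every such circuit of size $N$ is equivalent to a monotone formula of depth $O(\log N)$, and that the formula can be computed in logarithmic space. Hence the evaluation problem is $\ls$-complete, and polynomial-size circuits of this kind have exactly the power of polynomial-size monotone formulas. Both results extend to circuits of bounded genus with inputs on a bounded number of faces. As an application, we show that path checking for $\ltl$ is in logarithmic space when temporal operators are nested arbitrarily in their right arguments and all other nesting is bounded.
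\end{abstract}

\section{Introduction}

The \emph{path-checking problem} asks whether a given word satisfies a given temporal formula. It is the basic task of offline monitoring, and its complexity for \emph{linear temporal logic} ($\ltl$) has been investigated since \cite{DS02,MS03}. Kuhtz and Finkbeiner \cite{KF09,KF12} placed it in $\ac^1(\logdcfl)$. Bundala and Ouaknine \cite{BO14} obtained the same bound for metric temporal logic ($\mtl$) over finite timed words. Feng, Lohrey and Quaas \cite{FLQ17} showed where these algorithms stop: over data words, whose values may also decrease, path checking is $\ptime$-complete for $\mtl$ and $\textup{PSPACE}$-complete for the freeze logic $\tptl$.

The class $\logdcfl$ enters these bounds through circuits. Once one argument of a temporal operator is known, the operator becomes a \emph{monotone planar circuit} in the other argument. The algorithms of \cite{KF12,BO14} consist of logarithmically many rounds, each of which evaluates such circuits with all inputs on one face. Conversely, layered monotone planar circuits can be simulated by $\ltl$ formulas \cite{BO14}.

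The complexity of these circuits is an older question, see Table~\ref{tab}. Circuit evaluation remains $\ptime$-complete for monotone circuits and for planar circuits \cite{Gol77}. In 1980, Goldschlager \cite{Gol80} showed that space $O(\log^2 N)$ suffices for monotone circuits that are \emph{upward stratified}, that is, drawn in layers without crossings and with all inputs in the bottom layer. Dymond and Cook \cite{DC89} improved this to $\logcfl$, and Barrington, Lu, Miltersen and Skyum \cite{BLMS99} to $\logdcfl$. For arbitrary monotone planar circuits with one input face, the bound went from $\nc^2$ \cite{Yan91} to $\logcfl$ \cite{LMS09} and then to $\logdcfl$ \cite{CD06}; the last paper also proves $\ls$-hardness. Datta and Gupta \cite{DG22} extended the $\logdcfl$ bound to bounded genus and a bounded number of input faces.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
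\begin{tabular}{l|l|l}
\textbf{Monotone circuits} & \textbf{Earlier bounds} & \textbf{This paper}\\ \hline
upward stratified & in $\logdcfl$ \cite{BLMS99} & in $\ls$\\
planar, one input face & $\ls$-hard, in $\logdcfl$ \cite{CD06} & $\ls$-complete\\
bounded genus and input faces & $\ls$-hard, in $\logdcfl$ \cite{DG22} & $\ls$-complete
\end{tabular}
\caption{Complexity of the circuit value problem. In all three cases we also show that the circuits are equivalent to monotone formulas of logarithmic depth.}
\label{tab}
\end{table}

In this paper we close the gap between $\ls$ and $\logdcfl$. The reason turns out to be structural: in these circuits, the ability to reuse intermediate results is worth only a polynomial factor. We show that a monotone circuit of size $N$ and genus $g$, with inputs on $k$ faces, is equivalent to a monotone formula of depth $O((k+g)\log N)$, which can be computed in space $O((k+g)\log N)$ (Theorem~\ref{thm-main}). For fixed $k$ and $g$ this has three consequences. The circuit value problem is $\ls$-complete. Polynomial-size circuits compute the same functions as polynomial-size monotone formulas, and exactly non-uniform $\nc^1$ if negated variables are available. Finally, lower bounds for monotone formulas carry over to these circuits, however often the variables are repeated.

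For upward stratified circuits, the depth of the formula is logarithmic in the number of input nodes alone (Theorem~\ref{thm-interval}). This may be compared with the result of \cite{BLMS99} that depth $w^{O(1)}$ suffices for circuits of width $w$, when the width may grow only by a constant factor.

Like the earlier algorithms \cite{DC89,BLMS99}, our proof follows intervals of ones through the circuit. A single interval can be tracked by its two endpoints. The difficulty is that intervals merge, and a recursion over the merges has to remember $\Theta(\log N)$ bits on each level. Our new step is to round all intervals inwards to a grid with a constant number of blocks. Merging rounded intervals is a problem of constant size. What is lost by rounding can be recovered from the few blocks that contain the endpoints, and these form an instance of half the size. Two further ingredients are borrowed: the merging process is modelled on the rectangle process of bootstrap percolation \cite{AL88}, and the unrolling of a cylinder is taken from \cite{LMS09}.

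For path checking, we obtain a logarithmic-space algorithm for $\ltl$ formulas of bounded \emph{rank} (Theorem~\ref{thm-ltl}). Such formulas may contain arbitrarily long alternations of until and release. Our results do not determine the complexity of path checking for full $\ltl$, and they do not cover planar circuits whose inputs are spread over many faces.

\section{Temporal Logics and Monotone Circuits}
\label{sec-def}

\paragraph{Intervals}
We write $[n]=\{1,\dots,n\}$. An \emph{interval} is a non-empty set $[a,b]$ of consecutive integers, and $\hull(I,J)$ is the smallest interval that contains $I$ and $J$. A bit string of length $n$ is identified with the subset of $[n]$ on which it is $1$.

\paragraph{Linear Temporal Logic}
We use $\ltl$ with past operators, whose syntax is
\[
\varphi ::= \true \mid p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \X\varphi \mid \Y\varphi \mid \varphi\U\varphi \mid \varphi\Si\varphi .
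\]
A \emph{word} is a sequence $P_1\dots P_n$ of sets of propositions, and $p$ holds at position $i$ if $p\in P_i$. The temporal operators have the following meaning.
\begin{itemize}
\item $\X\psi$ holds at $i$ if $i<n$ and $\psi$ holds at $i+1$.
\item $\chi\U\psi$ holds at $i$ if $\psi$ holds at some $j\ge i$ and $\chi$ holds at $i,\dots,j-1$.
\item $\Y$ and $\Si$ are the mirror images of $\X$ and $\U$.
\end{itemize}
The release $\chi\R\psi$ abbreviates $\neg(\neg\chi\U\neg\psi)$. The strict until of \cite{FLQ17} is $\X(\chi\U\psi)$. Path checking asks whether a given formula holds at the first position of a given word.

\paragraph{Circuits and Formulas}
A \emph{monotone circuit} is a directed acyclic graph with a designated output node. Nodes without incoming edges are \emph{input nodes}. They are labelled with variables or constants, and labels may be repeated. All other nodes are $\wedge$-gates or $\vee$-gates of arbitrary fan-in. The \emph{size} is the number of nodes and edges. The \emph{circuit value problem} asks for the output of a circuit whose labels are constants. A \emph{monotone formula} is a binary tree of $\wedge$-gates and $\vee$-gates with variables and constants at the leaves.

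\paragraph{Embedded Circuits}
A \emph{rotation system} for a connected graph fixes a cyclic order of the edges at each vertex. Its \emph{faces} are the closed walks that obey the following rule: after entering a vertex along an edge, leave it along the next edge in the cyclic order. If $V$, $E$, $F$ are the sets of vertices, edges and faces, then the \emph{genus} $g$ is given by $|V|-|E|+|F|=2-2g$. Passing to a connected subgraph does not increase the genus.

Suppose that a circuit is drawn on an orientable surface and that $k$ faces cover all input nodes. We can put a new vertex into each of these faces and join it to input nodes without crossings. We take this as the definition. A \emph{$(k,g)$-circuit} consists of
\begin{itemize}
\item a monotone circuit,
\item at most $k$ further vertices, called \emph{roots}, and for each input node one edge from a root to that node, such that the resulting graph is connected, and
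\item a rotation system of genus at most $g$ for this graph.
\end{itemize}
The $(1,0)$-circuits are the monotone planar circuits with one input face. For them the rotation system need not be supplied, since planar embeddings can be computed in logarithmic space \cite{AM04,Rei08}.

Every edge of a $(k,g)$-circuit has a \emph{value}. An edge from a root to an input node carries the label of that node, and any other edge carries the value of its tail. Input nodes can thus be treated as gates of fan-in one.

\section{Background from Complexity Theory}

We write $\ls$ for deterministic logarithmic space. Space bounds do not count the write-only output tape. Logspace computable functions are closed under composition, and Boolean formulas can be evaluated in $\ls$ \cite{Lyn77}. Non-uniform $\nc^1$ consists of the function families that have formulas of logarithmic depth over variables and negated variables.

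The class $\logdcfl$ is the closure of the deterministic context-free languages under logspace reductions. It contains $\ls$, and the inclusion is not known to be an equality. For a class $\mathcal K$, the class $\ac^1(\mathcal K)$ is defined by uniform circuits of polynomial size, logarithmic depth and unbounded fan-in, with oracle gates for $\mathcal K$.

We need one algorithm for graphs on surfaces. Its case of planar graphs with a single source goes back to \cite{ABCDR09}.

\begin{theorem}[Stolee and Vinodchandran \cite{SV12}]\label{thm-reach}
Given a directed acyclic graph of size $N$ with at most $k$ sources, together with an embedding of genus at most $g$, reachability can be decided in space $O(\log N+\log^2(k+g))$.
\end{theorem}

\section{Upper Complexity Bounds}

The goal of this section is the following theorem.

\begin{theorem}\label{thm-main}
Every $(k,g)$-circuit of size $N\ge2$ is equivalent to a monotone formula of depth $O((k+g)\log N)$. The formula can be computed, and evaluated on a given input, in space $O((k+g)\log N)$. The hidden constants are absolute.
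\end{theorem}

We first construct formulas for an abstract process that merges intervals. We then show that layered circuits are instances of this process, and finally cut a $(k,g)$-circuit into $O(k+g)$ layered pieces.

\subsection{Logarithmic Depth for Merging Intervals}

A \emph{contact relation} on $[n]$ is a symmetric relation $\bowtie$ on the intervals in $[n]$ with two properties:
\begin{itemize}
\item[(C1)] If $I\cup J$ is an interval, then $I\bowtie J$.
\item[(C2)] If $I\bowtie J$, $I\subseteq I'$ and $J\subseteq J'$, then $I'\bowtie J'$.
\end{itemize}
A set $X\subseteq[n]$ is \emph{closed} if $\hull(I,J)\subseteq X$ for all intervals $I,J\subseteq X$ with $I\bowtie J$. Intersections of closed sets are closed, so each $X$ has a least closed superset $\cl(X)$.

\begin{theorem}\label{thm-merge}
Let $\bowtie$ be a contact relation on $[n]$, where $n\ge2$, and let $Q\subseteq[n]$ be an interval. There is a monotone formula of depth $O(\log n)$ that is true on $X\subseteq[n]$ exactly if $Q\subseteq\cl(X)$. It can be computed in logarithmic space from $Q$ and the table of $\bowtie$.
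\end{theorem}

The proof needs a bottom-up description of the closure. Let $\mathcal A$ be a family of intervals, which we call \emph{atoms}. The \emph{spanned} intervals form the least family that contains $\mathcal A$ and that contains $\hull(C_1,C_2)$ whenever it contains $C_1$ and $C_2$ with $C_1\bowtie C_2$.

\begin{lemma}\label{lem-span}
\leavevmode
\begin{itemize}
\item[(a)] If no two distinct members of a family of intervals are in contact, then their union is closed, and they are its maximal intervals.
\item[(b)] Let $C$ be spanned, and let $A_C$ be the union of the atoms contained in $C$. Then $C\subseteq\cl(A_C)$, and both endpoints of $C$ belong to $A_C$.
\item[(c)] Every interval in $\cl(\bigcup\mathcal A)$ is contained in a spanned interval.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the members are disjoint and non-adjacent by (C1), so they are the maximal intervals of the union. By (C2), two intervals of the union that are in contact lie in the same member, and so does their hull.

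Statement (b) is clear for atoms. If $C=\hull(C_1,C_2)$ with $C_1\bowtie C_2$, then by induction the closed set $\cl(A_C)$ contains $C_1$ and $C_2$, and therefore $C$. Each endpoint of $C$ is an endpoint of $C_1$ or $C_2$.

For (c), two distinct inclusion-maximal spanned intervals are not in contact, since their hull would be spanned. By (a) their union is closed, and it contains all atoms. It therefore contains $\cl(\bigcup\mathcal A)$, and every interval in it lies in one of the maximal spanned intervals.
\end{proof}

\paragraph{Tasks}
A \emph{task} is a triple $(P,V,Q)$ of subsets of $[n]$, where $P$ is given as a union of at most four intervals, $V$ is given as a union of at most two intervals, and $Q$ is an interval or empty. It defines a monotone Boolean function of $X\subseteq[n]$:
\[
f_{P,V,Q}(X)=1 \quad\Longleftrightarrow\quad Q\subseteq\cl\bigl(V\cup(X\cap P)\bigr).
\]
So the positions in $V$ are set to $1$, and the input is read only on $P$. A task is described by $O(\log n)$ bits. Theorem~\ref{thm-merge} concerns the task $([n],\emptyset,Q)$.

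Fix a task with $|P|\ge16$, and let $b=\lceil|P|/16\rceil$. Cut $[n]$ at both ends of the at most six intervals that make up $P$ and $V$, and also after every $b$-th element of $P$. This yields at most $29$ intervals, which we call \emph{blocks}. Each block is contained in $P$ or disjoint from it, and likewise for $V$. Blocks contained in $P$ are called \emph{free}. A free block has at most $b$ elements, so a union $B$ of at most four free blocks satisfies
\begin{equation}\label{eq-half}
|B|\le 4b\le |P|/4+4\le |P|/2 .
\end{equation}

A \emph{coarse set} is a possibly empty union of consecutive blocks. For $X\subseteq[n]$, let $\mathcal C(X)$ be the least family of coarse sets that obeys the following rules:
\begin{itemize}
\item[(R1)] The empty set and all blocks contained in $V$ belong to $\mathcal C(X)$.
\item[(R2)] Let $W_1,W_2\in\mathcal C(X)$, let $B$ be a union of at most four free blocks, and let $W$ be coarse. If $f_{B,\,W_1\cup W_2,\,W}(X)=1$, then $W\in\mathcal C(X)$.
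\end{itemize}
The next lemma is the heart of the paper.

\begin{lemma}\label{lem-round}
We have $f_{P,V,Q}(X)=1$ if, and only if, $f_{B,W,Q}(X)=1$ for some $W\in\mathcal C(X)$ and some union $B$ of at most two free blocks.
\end{lemma}

\begin{proof}
Let $Z=V\cup(X\cap P)$. If $B$ is a union of free blocks, then $X\cap B\subseteq Z$. Induction over the rules therefore shows that every member of $\mathcal C(X)$ is contained in $\cl(Z)$. This proves the ``if'' direction.

For the converse, take as atoms the blocks contained in $V$ and the singletons $\{i\}$ with $i\in X\cap P$. Their union is $Z$, and each atom lies within one block. For a spanned interval $C$, let $C^\circ$ be the union of the blocks contained in $C$. This is a coarse set. Let $\partial C$ be the union of the blocks that meet $C$ but are not contained in it. There are at most two such blocks, and each contains an endpoint of $C$.

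An atom that is contained in $C$ and lies in a block of $\partial C$ is not a whole block, so it is a singleton from $X\cap P$. By Lemma~\ref{lem-span}(b), each block of $\partial C$ contains such an atom and is therefore free. All other atoms contained in $C$ lie in $C^\circ$. Using Lemma~\ref{lem-span}(b) once more, we get
\begin{equation}\label{eq-recover}
C\subseteq\cl\bigl(C^\circ\cup(X\cap\partial C)\bigr).
\end{equation}

We claim that $C^\circ\in\mathcal C(X)$ for every spanned $C$, and argue by induction.

\smallskip\noindent
\textbf{Base case.} If $C$ is a block contained in $V$, or if $C^\circ=\emptyset$, then (R1) applies. The only other atoms are singletons $C=\{i\}$ with $i\in X\cap P$ that form a whole block. For these, (R2) applies with $W_1=W_2=\emptyset$ and $B=W=\{i\}$.

\smallskip\noindent
\textbf{Induction step.} Let $C=\hull(C_1,C_2)$ with $C_1\bowtie C_2$ and $C_1^\circ,C_2^\circ\in\mathcal C(X)$. The set $B=\partial C_1\cup\partial C_2$ is a union of at most four free blocks. By \eqref{eq-recover}, the closed set
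\[
\cl\bigl(C_1^\circ\cup C_2^\circ\cup(X\cap B)\bigr)
\]
contains $C_1$ and $C_2$. It therefore contains $C$, and in particular $C^\circ$. Rule (R2) gives $C^\circ\in\mathcal C(X)$.

\smallskip
Now assume $Q\subseteq\cl(Z)$. If $Q$ is empty, take $W=B=\emptyset$. Otherwise Lemma~\ref{lem-span}(c) provides a spanned interval $C\supseteq Q$. By the claim and \eqref{eq-recover}, we can take $W=C^\circ$ and $B=\partial C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-merge}]
We construct a formula for each task $(P,V,Q)$ by recursion on $|P|$.

If $|P|<16$, we take the disjunction of the conjunctions $\bigwedge_{i\in S}x_i$ over all $S\subseteq P$ with $Q\subseteq\cl(V\cup S)$. This formula has constant size. To compute $\cl(V\cup S)$, start with a list of at most $17$ intervals whose union is $V\cup S$, and replace two members in contact by their hull for as long as possible. By Lemma~\ref{lem-span}(a), the union of the final list is the closure. This takes logarithmic space.

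Let $|P|\ge16$. The number of coarse sets is bounded by an absolute constant $c$, so $\mathcal C(X)$ is reached from (R1) after $c$ rounds of applying (R2). All premises of (R2) are positive. Unfolding these rounds in Lemma~\ref{lem-round} expresses $f_{P,V,Q}$ by a monotone formula of constant size whose leaves are constants and functions of tasks. By \eqref{eq-half}, each of these tasks has a first component of size at most $|P|/2$. So the recursion has $O(\log n)$ levels, and each level adds a constant to the depth.

We print the formula by a depth-first traversal that stores only the path from its top to the current node. This path takes $O(1)$ bits per level. The tasks along the path are not stored. Whenever the current task is needed, we start from $([n],\emptyset,Q)$ and follow the path, each time overwriting a task by the next one. This takes space $O(\log n)$.
\end{proof}

\subsection{Logarithmic Depth for Layered Circuits}

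Consider $q$ gates over a row of $p$ bits, where gate $j$ is the disjunction or the conjunction of the bits in an interval $[l_j,r_j]\subseteq[p]$, its \emph{window}. Put
\[
(\alpha_j,\beta_j)=\begin{cases}(r_j,l_j)&\text{if $j$ is a $\vee$-gate,}\\ (l_j,r_j)&\text{if $j$ is a $\wedge$-gate.}\end{cases}
\]
The gates form a \emph{layer} if both sequences $(\alpha_j)$ and $(\beta_j)$ are non-decreasing. We will use two sufficient conditions:
\begin{itemize}
\item[(L1)] $r_j\le l_{j+1}$ for all $j<q$. This says that the wires do not cross.
\item[(L2)] All gates have the same type, and both $(l_j)$ and $(r_j)$ are non-decreasing.
\end{itemize}
A gate whose window is a single position just copies a bit and may be given either type.

We view a layer as a monotone map $F$ from subsets of $[p]$ to subsets of $[q]$. For an interval $[a,b]$, the definitions give
\begin{equation}\label{eq-image}
F([a,b])=\{j \mid \alpha_j\ge a\text{ and }\beta_j\le b\},
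\end{equation}
which is an interval or empty. Since windows are intervals, we also have
\begin{equation}\label{eq-union}
F(X)=\bigcup\{F(I)\mid I\text{ is a maximal interval of }X\},\qquad\text{and in particular } F(\emptyset)=\emptyset .
\end{equation}
An \emph{interval circuit} is a sequence of layers $F_1,\dots,F_T$, each of which reads the output of the previous one. By (L1), this includes the upward stratified circuits used in \cite{BO14}.

\begin{theorem}\label{thm-interval}
Every output of an interval circuit with $n\ge2$ inputs is computed by a monotone formula of depth $O(\log n)$, regardless of the number and the size of the layers. The formula can be computed from the circuit in logarithmic space.
\end{theorem}

Write $G_t=F_t\circ\dots\circ F_1$, and let $G_0$ be the identity. For intervals $I,J\subseteq[n]$, define $I\bowtie J$ to hold if, for some $t$ with $0\le t\le T$, the sets $G_t(I)$ and $G_t(J)$ are non-empty and their union is an interval. Property (C1) follows by taking $t=0$. Property (C2) holds because $G_t$ is monotone and maps each interval to an interval or the empty set. We show that taking the closure under $\bowtie$ does not change the output.

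\begin{example}
Let $n=6$. Let $F_1$ compute $y_j=x_j\vee x_{j+1}$, and let $F_2$ compute $z_j=y_j\wedge y_{j+1}\wedge y_{j+2}$. Then $G_1(\{2\})=[1,2]$ and $G_1(\{4\})=[3,4]$. Hence $\{2\}\bowtie\{4\}$ and $\cl(\{2,4\})=[2,4]$. Neither $\{2\}$ nor $\{4\}$ survives the second layer on its own, but $G_2(\{2,4\})=G_2([2,4])=[1,2]$.
\end{example}

\begin{lemma}\label{lem-shield}
Let $F$ be a layer, and let $I,J\subseteq X\cap X'$ be intervals such that $F(I)$ and $F(J)$ are non-empty. If $X$ and $X'$ agree outside $\hull(I,J)$, then $F(X)$ and $F(X')$ agree outside $\hull(F(I),F(J))$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider a gate $j$ to the left of $\hull(F(I),F(J))$. We may assume that $I=[a,c]$ contains the left endpoint of $\hull(I,J)$. Then $X$ and $X'$ agree on all positions up to $c$.

Choose $j'\in F(I)$. As $j<j'$, equation \eqref{eq-image} gives $\beta_j\le\beta_{j'}\le c$. Since $j\notin F(I)$, it follows that $\alpha_j<a$. The number $r_j$ is one of $\alpha_j$ and $\beta_j$, so $r_j\le c$. Thus gate $j$ reads the same bits in $X$ and in $X'$.
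\end{proof}

\begin{lemma}\label{lem-closure}
For every $X\subseteq[n]$, the set $G_T(X)$ is the union of the sets $G_T(Q)$ over all intervals $Q\subseteq\cl(X)$.
\end{lemma}

\begin{proof}
Let $I,J\subseteq X$ be in contact, with witness $t$, and let $X'=X\cup\hull(I,J)$. For all $s\le t$, the sets $G_s(I)$ and $G_s(J)$ are non-empty, and both lie in $G_s(X)\cap G_s(X')$. Applying Lemma~\ref{lem-shield} $t$ times, we see that $G_t(X)$ and $G_t(X')$ agree outside $\hull(G_t(I),G_t(J))$. This hull equals $G_t(I)\cup G_t(J)$, which both sets contain. Hence $G_t(X)=G_t(X')$, and so $G_T(X)=G_T(X')$. Since $\cl(X)$ arises from $X$ by finitely many such steps, we obtain $G_T(X)=G_T(\cl(X))$.

Let $I_1,\dots,I_m$ be the maximal intervals of $\cl(X)$. No two of them are in contact, because $\cl(X)$ is closed. So for each $t$, the non-empty sets among $G_t(I_1),\dots,G_t(I_m)$ are disjoint and non-adjacent, and they are the maximal intervals of their union. Induction on $t$ with \eqref{eq-union} now gives $G_t(\cl(X))=\bigcup_i G_t(I_i)$. The lemma follows since $G_T$ is monotone.
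\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-interval}]
By \eqref{eq-image}, we can compute $G_t(I)$ for an interval $I$ by passing through the layers and keeping two endpoints. So the table of $\bowtie$ can be computed in logarithmic space. By Lemma~\ref{lem-closure}, output $j$ is the disjunction of the statements ``$Q\subseteq\cl(X)$'' over the at most $n^2$ intervals $Q$ with $j\in G_T(Q)$. We write this disjunction as a balanced tree and apply Theorem~\ref{thm-merge} to each of its members.
\end{proof}

\subsection{Circuits on Surfaces}

Fix a $(k,g)$-circuit of size $N$. Its graph has the roots as its only sources, so Theorem~\ref{thm-reach} applies. We delete all vertices from which the output cannot be reached. The remaining graph is connected, and the output is its only sink. Since the number of roots and the genus can only decrease, we may use $k$ and $g$ for their new exact values.

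We order the vertices as $v_1,\dots,v_m$ by their number of ancestors, breaking ties by their names. This is a topological order in which $v_1,\dots,v_k$ are the roots and $v_m$ is the output. The preparation takes space $O(\log N+\log^2(k+g))$. In the next three lemmas we take the resulting ordered graph as given.

\paragraph{Critical vertices}
A \emph{corner} at a vertex $v$ consists of an edge at $v$ and its successor in the cyclic order. It is a \emph{top corner} if both edges enter $v$, a \emph{bottom corner} if both leave $v$, and \emph{mixed} otherwise. Every corner is passed exactly once by exactly one face. Let $\mu(v)$ be the number of mixed corners at $v$, and let $\tau(f)$ be the number of top corners of the face $f$.

A vertex $v$ is \emph{regular} if $\mu(v)=2$ and every top corner at $v$ belongs to a face $f$ with $\tau(f)=1$. A vertex that is neither regular nor a root is \emph{critical}. The following count is the combinatorial index formula \cite{Gla73}.

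\begin{lemma}\label{lem-critical}
There are at most $4g+2k-1$ critical vertices.
\end{lemma}

\begin{proof}
A face switches from following edges forwards to following them backwards at its top corners, and it switches back at its bottom corners. So $f$ has $\tau(f)$ corners of each of these two kinds, and $\tau(f)\ge1$ because the graph is acyclic. Counting all corners gives $2|E|=\sum_v\mu(v)+2\sum_f\tau(f)$. Hence
\[
\sum_v\Bigl(\frac{\mu(v)}2-1\Bigr)+\sum_f\bigl(\tau(f)-1\bigr)=|E|-|V|-|F|=2g-2 .
\]
The $k$ roots and the output have $\mu(v)=0$ and contribute $-1$ each. All other terms are non-negative integers, and they sum to $2g+k-1$. A vertex with $\mu(v)>2$ contributes at least $1$. A face with $\tau(f)\ge2$ has at most $2(\tau(f)-1)$ top corners. So at most $2(2g+k-1)$ vertices other than the output are critical.
\end{proof}

\paragraph{Cuts}
For $k\le i<m$, let $D_i=\{v_1,\dots,v_i\}$, and let $E_i$ be the set of edges with exactly one end in $D_i$. All these edges are directed out of $D_i$. For $e\in E_i$, traverse $e$ backwards into $D_i$ and continue by the rule for faces. Let $\pi_i(e)$ be the first edge by which this walk leaves $D_i$. The walk is part of a closed walk and can be retraced uniquely, so $\pi_i$ is a permutation of $E_i$. It can be evaluated in logarithmic space. We regard its cycles as cyclic sequences of edges.

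\begin{lemma}\label{lem-sweep}
Let $v=v_{i+1}$ be regular, and write the cyclic order at $v$ as $(h_1,\dots,h_q,e_p,\dots,e_1)$, where $e_1,\dots,e_p$ enter $v$ and $h_1,\dots,h_q$ leave $v$. Then $e_1\dots e_p$ is a segment of a cycle of $\pi_i$, and $\pi_{i+1}$ arises from $\pi_i$ by replacing this segment with $h_1\dots h_q$.
\end{lemma}

\begin{proof}
The cyclic order has the stated form because $\mu(v)=2$. Let $s<p$, and consider the face that enters $v$ along $e_{s+1}$ and leaves it along $e_s$. This is its only top corner. So after leaving $v$, the face follows edges backwards up to its bottom corner, and then forwards until it returns along $e_{s+1}$. All vertices in between are proper ancestors of $v$ and lie in $D_i$. Hence $\pi_i(e_s)=e_{s+1}$.

The cyclic order at $v$ gives $\pi_{i+1}(h_s)=h_{s+1}$ for $s<q$. A walk that enters $v$ along $h_q$ continues along $e_p$ and then coincides with the walk that defines $\pi_i(e_p)$. A walk that enters $v$ along $e_1$ continues along $h_1$. Since $\pi_i$ is injective, no walk that starts with $e_p$, or with an edge of $E_i\cap E_{i+1}$, leaves $D_i$ by one of $e_2,\dots,e_p$. So the walks that define $\pi_i$ and $\pi_{i+1}$ differ only as stated.
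\end{proof}

\begin{lemma}\label{lem-run}
Let $v_{i+1},\dots,v_{i'}$ be regular, and let $e\in E_{i'}$. In logarithmic space one can compute a monotone formula of depth $O(\log N)$ that expresses the value of $e$ in terms of the values of the edges in $E_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-sweep}, the cycle of $\pi_{i'}$ that contains $e$ descends from one cycle $c_0$ of $\pi_i$. We ignore the vertices that change other cycles. This leaves cycles $c_0,c_1,\dots,c_T$ with $e$ on $c_T$, where $c_s$ arises from $c_{s-1}$ by the replacement at one vertex. These cycles can be listed in logarithmic space. We go from $v_{i'}$ down to $v_{i+1}$ and keep one edge of the current cycle. Whenever this edge leaves the vertex under consideration, we exchange it for an edge that enters that vertex.

We build an interval circuit whose bits are values of edges. After $s$ steps, its row will spell the word $u_s^{\,T+1-s}$, where $u_s$ is the cycle $c_s$ read from a suitable starting point. The input row is $u_0^{\,T+1}$, for any fixed starting point on $c_0$.

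Suppose that step $s$ belongs to the vertex $v$ and replaces $e_1\dots e_p$ with $h_1\dots h_q$. Write $c_{s-1}$ as $e_1\dots e_p\,z$. The current row $u_{s-1}^{\,T+2-s}$ contains the factor $(e_1\dots e_p\,z)^{T+1-s}$. The first new layer reads only this factor. It applies the gate of $v$ to each occurrence of $e_1\dots e_p$ and copies the bits of each $z$. The second new layer copies each result of $v$ exactly $q$ times and every other bit once. Both layers satisfy (L1). The new row is $u_s^{\,T+1-s}$ with $u_s=h_1\dots h_q\,z$.

The last row is $u_T$, which contains $e$. The interval circuit has $O(N^2)$ inputs and can be written down in logarithmic space. Now apply Theorem~\ref{thm-interval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-critical}, the sequence $v_{k+1},\dots,v_m$ splits into $O(k+g)$ pieces, each of which is a single critical vertex or a run of regular vertices. The last piece is the output $v_m$.

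For each other piece, every edge in the cut after it is expressed by a monotone formula of depth $O(\log N)$ over the edges in the cut before it. For a run, this is Lemma~\ref{lem-run}. For a critical vertex, an edge either belongs to both cuts, or it carries the conjunction or disjunction of the edges that enter this vertex, which we write as a balanced tree. The output is expressed over $E_{m-1}$ in the same way. The edges of the first cut $E_k$ carry the input labels. Substituting these formulas into each other gives a formula of depth $O((k+g)\log N)$ for the circuit.

The list of all formulas before substitution has polynomial size and can be computed in space $O(\log N+\log^2(k+g))$. To print or evaluate the substituted formula, we traverse it depth first and recompute entries of the list when they are needed. For each piece we store one edge and one position in its formula. The total space is $O((k+g)\log N)$.
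\end{proof}

\section{Lower Complexity Bounds}

For fixed $k$ and $g$, both parts of Theorem~\ref{thm-main} lead to exact characterizations. The hardness in the first one is due to Chakraborty and Datta \cite{CD06}. We include an argument that also supplies the embedding.

\begin{theorem}\label{thm-complete}
For all fixed $k\ge1$ and $g\ge0$, the circuit value problem for $(k,g)$-circuits is $\ls$-complete under first-order reductions. In particular, this holds for monotone planar circuits with one input face.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm-main}. For hardness we use the following $\ls$-complete problem \cite{Ete97}: given a directed path by its successor relation and two distinct nodes $s$ and $t$, does $s$ precede $t$? Turn every node into a $\vee$-gate that reads its predecessor. Feed an input $0$ into the first node and an input $1$ into $s$. Then gate $t$ has value $1$ exactly if $s$ precedes $t$. After adding a root, the graph is connected and has as many edges as vertices. By Euler's formula, every rotation system for it has genus $0$.
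\end{proof}

\begin{theorem}\label{thm-power}
Fix $k\ge1$ and $g\ge0$. A family of Boolean functions has $(k,g)$-circuits of polynomial size if, and only if, it has monotone formulas of polynomial size. If input nodes may also be labelled with negated variables, then $(k,g)$-circuits of polynomial size compute exactly non-uniform $\nc^1$.
\end{theorem}

\begin{proof}
A formula is a tree and can be drawn with all leaves on the outer face, so it is a $(1,0)$-circuit. Conversely, Theorem~\ref{thm-main} gives formulas of logarithmic depth, and these have polynomial size. For the second statement, treat the negated variables as new variables.
\end{proof}

Lower bounds on monotone depth now become lower bounds on the size of embedded circuits. On graphs with $n$ vertices, monotone formulas need depth $\Omega(\log^2n)$ for $s$-$t$-connectivity \cite{KW90} and depth $\Omega(n)$ for perfect matching \cite{RW92}. Theorem~\ref{thm-main} yields the following.

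\begin{corollary}
On graphs with $n$ vertices, $(k,g)$-circuits need size $2^{\Omega((\log n)^2/(k+g))}$ for $s$-$t$-connectivity and size $2^{\Omega(n/(k+g))}$ for perfect matching.
\end{corollary}

For fixed $k$ and $g$ the first bound is tight, since repeated squaring gives monotone formulas of size $n^{O(\log n)}$.

\section{Path Checking}

A \emph{link} is one of the operations that map a formula $\psi$ to $\neg\psi$, $\X\psi$, $\Y\psi$, $\chi\U\psi$ or $\chi\Si\psi$. In the last two cases, $\chi$ is the \emph{side formula} of the link. Call a formula \emph{temporal} if its outermost operator is $\X$, $\Y$, $\U$ or $\Si$. A temporal formula can be written in a unique way as
\begin{equation}\label{eq-chain}
\theta_m(\cdots\theta_2(\theta_1(\psi_0))\cdots),
\end{equation}
where $\theta_1,\dots,\theta_m$ are links and $\psi_0$ is $\true$, a proposition or a conjunction. Its \emph{rank} is one plus the largest rank of $\psi_0$ and of the side formulas. The rank of any other formula is the largest rank of its maximal temporal subformulas, or $0$ if there are none.

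For instance, $p_1\U(p_2\R(p_3\U(p_4\R\cdots)))$ has rank one, however long it is. The same holds for the formulas by which Bundala and Ouaknine \cite{BO14} simulate upward stratified circuits.

\begin{theorem}\label{thm-ltl}
Path checking for $\ltl$ formulas of rank $d$ can be done in space $O((d+1)\log N)$, where $N$ is the total size of the word and the formula. In particular, it is in $\ls$ for every fixed rank.
\end{theorem}

\begin{proof}
Let the word have length $n$. We first evaluate a temporal formula \eqref{eq-chain} at a given position in logarithmic space, with oracle access to the truth values of $\psi_0$ and of the side formulas.

Let $\psi_s=\theta_s(\psi_{s-1})$. Call $s$ \emph{even} or \emph{odd} according to the number of negations among $\theta_{s+1},\dots,\theta_m$. Let $R_s\in\{0,1\}^n$ list the truth values of $\psi_s$ if $s$ is even, and those of $\neg\psi_s$ if $s$ is odd. We want to compute a bit of $R_m$. The row $R_s$ arises from $R_{s-1}$ as follows.
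\begin{itemize}
\item If $\theta_s$ is a negation, then $R_s=R_{s-1}$.
\item Let $\theta_s$ be an until link with side formula $\chi$. Let $r_i$ be the first position $j\ge i$ at which $\chi$ fails, or $r_i=n$ if there is none. Then $R_s(i)$ is the disjunction of $R_{s-1}$ over $[i,r_i]$ if $s$ is even, and the conjunction if $s$ is odd. The sequence $(r_i)$ is non-decreasing, so this is a layer by (L2). Since links are symmetric.
\item If $\theta_s$ is $\X$, then $R_s$ arises by dropping the first bit of $R_{s-1}$ and appending a constant, which is $0$ if $s$ is even and $1$ if $s$ is odd. The link $\Y$ is symmetric.
\end{itemize}
We place the constants for the $\X$-links to the right of $R_0$, and those for the $\Y$-links to its left, with the constants that are needed first closest to $R_0$. Every step copies the constants that are still unused. All steps are then layers, and we obtain an interval circuit with at most $n+m$ inputs. With the oracle, the circuit and its input can be computed in logarithmic space. By Theorem~\ref{thm-interval}, so can $R_m$.

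A formula that is not temporal is a Boolean combination of its maximal temporal subformulas and of atomic formulas. It can be evaluated in logarithmic space with oracle access to these subformulas. We answer all oracle queries recursively. The rank drops at least at every second call, so the recursion has depth at most $2d+1$, and each level takes space $O(\log N)$.
\end{proof}

For formulas of unbounded rank, we can insert our algorithm into the known ones. Kuhtz and Finkbeiner \cite{KF12} give an $\ac^1$ reduction from $\ltl$ path checking to logspace operations and to the evaluation of monotone planar circuits with one input face. Bundala and Ouaknine \cite{BO14} do the same for $\mtl$ over finite timed words. By Theorem~\ref{thm-complete}, the oracle $\logdcfl$ in both bounds can be replaced with $\ls$.

\section{Summary and Open Problems}

Table~\ref{tab} lists our results on circuit evaluation. Monotone circuits of bounded genus with inputs on a bounded number of faces are equivalent to monotone formulas of logarithmic depth, and their circuit value problem is $\ls$-complete. We have made no attempt to optimize the constant in the depth, which is very large.

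We have not settled the complexity of monotone planar circuits with inputs on arbitrarily many faces. They are known to be in $\nc$ \cite{Yan91,DK95,LMS09}, but the factor $k$ in Theorem~\ref{thm-main} makes our bound useless for them. Our argument needs every layer to map intervals to intervals, and a constant $0$ in the middle of a layer splits an interval in two. In temporal logic, such constants come from conjunctions with formulas that have already been evaluated, and in $\mtl$ also from time windows that contain no position. This is why conjunctions count towards the rank in Theorem~\ref{thm-ltl}, and why the exact complexity of path checking for full $\ltl$ is not determined here.

It would also be interesting to know whether interval circuits, given layer by layer, can be evaluated in $\nc^1$. In our algorithm, the only part that follows the layers sequentially is the computation of the images $G_t(I)$ of single intervals.

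\end{document}
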